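\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\del}{\backslash}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On recognising minor-closed classes of representable matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cM$ be a minor-closed class of matroids that are representable over a fixed finite field, and suppose that $\cM$ omits some planar graph. We show that either membership in $\cM$ can be decided in polynomial time from a rank oracle, or exponentially many rank evaluations are needed even to certify membership. The first outcome holds exactly when the members of $\cM$ have only polynomially many circuit-hyperplanes and free bases. Without the hypothesis on planar graphs, we show that if polynomially many rank evaluations suffice to certify membership, then polynomially many suffice to decide it.
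\end{abstract}

\section{Introduction}

The following problem goes back to Seymour and Walton \cite{SW}, who solved it for classes with a single excluded minor.

\begin{problem}\label{problem}
For which minor-closed classes of matroids can membership be decided with a polynomial number of rank evaluations?
\end{problem}

Most of what is known concerns particular classes. Graphic matroids can be recognised in polynomial time, by Seymour \cite{Seymour}, and so can regular matroids, by Truemper \cite{Truemper}. Exponentially many rank evaluations are needed for binary matroids \cite{Seymour}, for matroids representable over any other finite field \cite{GW-cert,Truemper}, and for binary matroids that exclude Kuratowski graphs and their duals \cite{MRW}. Geelen and Mayhew independently proved the same for signed-graphic matroids (see \cite{MWZ}), and Chen and Whittle \cite{CW} proved it for frame matroids and for lifted-graphic matroids.

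These lower bounds have a common source. One finds a member of the class with exponentially many circuit-hyperplanes or free bases, and uses the fact that the rank of such a set can be altered without altering any other rank. Our main result is that, for a large family of classes, nothing else stands in the way of an efficient algorithm. A \emph{certificate} for a member $M$ of a class $\cM$ is a collection $\cA$ of subsets of $E(M)$ such that every matroid on $E(M)$ whose rank function agrees with $r_M$ on $\cA$ belongs to $\cM$. Necklaces are defined below.

\begin{theorem}\label{main}
Let $\bF$ be a finite field, and let $\cM$ be a minor-closed class of $\bF$-representable matroids that omits the cycle matroid of some planar graph. Then the following are equivalent.
\begin{itemize}
\item[(i)] There is a polynomial-time algorithm that decides whether an arbitrary matroid, given by its rank oracle, belongs to $\cM$.
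\item[(ii)] The $n$-element members of $\cM$ have certificates of size $2^{o(n)}$.
\item[(iii)] The number of circuit-hyperplanes and free bases of an $n$-element member of $\cM$ is bounded by a polynomial in $n$.
\item[(iv)] For each $\ell$, the necklaces of width $\ell$ in $\cM$ have bounded length.
\end{itemize}
\end{theorem}

Thus Problem~\ref{problem} is solved for these classes, and no complexity strictly between polynomial and exponential occurs. The algorithm in (i) also produces a representation of each matroid that it accepts. It may be compared with the theorem of Hlin\v{e}n\'y \cite{Hlineny}, which recognises all of these classes when the input is a matrix over $\bF$. Here the input need not be representable, and the main task is to verify that an oracle agrees with a matrix on every set.

We do not know whether Theorem~\ref{main} holds for classes that contain all planar graphs. For such classes we prove a weaker statement: if recognition is hard, then certification is already hard. In the next theorem only rank evaluations are counted.

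\begin{theorem}\label{second}
Let $\bF$ be a finite field and let $\cM$ be any minor-closed class of $\bF$-representable matroids. If each member of $\cM$ with at most $n$ elements has a certificate of size at most $c$, then $O(n^2(c+n^2)^2)$ rank evaluations suffice to decide whether an arbitrary $n$-element matroid belongs to $\cM$.
\end{theorem}

The rest of this section fixes terminology, which otherwise follows Oxley \cite{Oxley}. Throughout, $\bF$ is a field of finite order $q$. We write $X+e$ and $X-e$ for adding and removing an element.

A \emph{represented matroid} on $E$ is a subspace $\cZ$ of $\bF^E$, and its circuits are the minimal non-empty supports of vectors in $\cZ$. To contract $e$ we forget the coordinate $e$. To delete $e$ we first pass to the vectors that vanish at $e$. For each basis $B$ there is a unique matrix $A$, with rows indexed by $B$ and columns by $E-B$, such that $\cZ$ is the kernel of $[I\ A]$. We call $A$ the \emph{standard matrix} for $B$. Removing a row of $A$ is a contraction, removing a column is a deletion, and a pivot changes the basis.

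A square matrix is \emph{monomial} if it has exactly one non-zero entry in each row and in each column. A \emph{necklace} of \emph{width} $\ell\geq 1$ and \emph{length} $m\geq2$ is a matroid with a standard matrix over $\bF$ of the form
\begin{equation}\label{neck}
\begin{pmatrix}
a&d&d&\cdots&d\\
c&D&U&\cdots&U\\
c&L&D&\cdots&U\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
c&L&L&\cdots&D
\end{pmatrix},
\end{equation}
where $a$ is a scalar, $D$, $U$ and $L$ are $\ell\times\ell$ matrices, $D$ occurs $m$ times, and
\begin{enumerate}
\item the column $c$ and the row $d$ have no zero entries;
\item $D-U$ and $D-L$ are monomial and, if $\ell>1$, no position is non-zero in both; and
\item either $a=0$, or every entry of \eqref{neck} is non-zero.
\end{enumerate}
There are only finitely many families of necklaces of each width, and the proof of Theorem~\ref{main} uses only finitely many widths for each class.

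For example, over $GF(2)$ the choice $\ell=1$, $D=1$ and $a=U=L=0$ gives the binary spikes of \cite{Seymour}. For another binary example, take $\ell=2$, $a=0$, $D=I$ and $L=0$, and let $U$ be the all-ones matrix. Deleting the first column leaves the cycle matroid of a planar graph, namely the graph on $u_0,v_0,\ldots,u_m,v_m$ with the edge $u_0v_0$ and all edges between $\{u_{i-1},v_{i-1}\}$ and $\{u_i,v_i\}$. So adding one element to a planar graphic matroid can already make certification exponentially hard.

Let $\lambda_M(R)=r(R)+r(E-R)-r(M)$. This function does not increase under taking minors. If $e\notin R$ is a non-loop in $\cl(R)$, then contracting $e$ lowers $\lambda(R)$ by one. Dually, if $e\notin R$ is a non-coloop in $\cl^*(R)$, then deleting $e$ lowers $\lambda(R)$ by one. In a standard matrix, $\lambda(R)$ is the sum of the ranks of the two submatrices between $R$ and $E-R$. We use the following results on branch-width.

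\begin{theorem}\label{known}
Let $b$ be a positive integer and let $H$ be a planar graph.
\begin{itemize}
\item[(i)] The $\bF$-representable matroids with no $M(H)$-minor have bounded branch-width {\rm\cite{GGW-grid}}.
\item[(ii)] The $\bF$-representable matroids of branch-width at most $b$ contain no infinite antichain in the minor order {\rm\cite{GGW-wqo}}.
\item[(iii)] Only finitely many excluded minors for $\bF$-representability have branch-width at most $b$ {\rm\cite{GW-rota}}.
\item[(iv)] Given a rank oracle, one can in polynomial time either find a branch-decomposition of width at most $3b$ or confirm that the branch-width exceeds $b$ {\rm\cite{OS}}.
\end{itemize}
\end{theorem}

\section{Toggles and switches}

Let $M$ be a matroid on $E$ with $0<r(M)<|E|$. The \emph{neighbours} of a set $X$ are the sets $X-e+f$ with $e\in X$ and $f\notin X$. A \emph{toggle} is a set of size $r(M)$ all of whose neighbours are bases. A dependent toggle is a circuit-hyperplane, and an independent toggle is a \emph{free basis}. The former can be relaxed to a basis and the latter can be tightened to a circuit-hyperplane. In both cases the result is a matroid in which no other set has changed rank \cite[Section~2]{CW}.

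\begin{lemma}\label{toggles}
Let $\cA$ be a certificate for an $n$-element member $M$ of a class of $\bF$-representable matroids. Then $M$ has at most $|\cA|+n^4\log_2q$ toggles.
\end{lemma}

\begin{proof}
Each set has fewer than $n^2$ neighbours. So, if the bound fails, there are more than $n^2\log_2q$ toggles outside $\cA$, no two of which are neighbours. Altering one of these leaves the others as toggles, so any subset of them can be altered. This gives more than $q^{n^2}$ matroids that agree with $M$ on $\cA$. But there are at most $q^{n^2}$ matroids on $E$ that are $\bF$-representable.
\end{proof}

We need a more general operation, in which many ranks change together. The idea of comparing two matroids that agree after each of two elements is removed is familiar from representation theory; see, for example, \cite{Truemper}.

Fix distinct elements $s$ and $t$ of a matroid $M$, and let $E_0=E-\{s,t\}$. A set $X\subseteq E-t$ is \emph{low} if $t\notin\cl(X+s)$, is \emph{high} if $s,t\in\cl(X)$, and is a \emph{state} otherwise. Thus the states are the sets $X\subseteq E_0$ with
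\[s\notin\cl(X)\quad\text{and}\quad t\in\cl(X+s).\]
A state $X$ is \emph{balanced} if $t\in\cl(X)$. A \emph{path} is a sequence of sets in which consecutive terms differ in one element. A \emph{switch} is a maximal collection of states that are joined to each other by paths of states.

Two distinct states $X+x$ and $X+y$, where $x,y\notin X$, \emph{clash} if neither $X$ nor $X+x+y$ is a state. In this case $X$ is low and $X+x+y$ is high. Two switches, possibly equal, \emph{clash} if a state of one clashes with a state of the other.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] The states of a switch are either all balanced or all unbalanced.
\item[(ii)] Balanced switches do not clash with each other.
\item[(iii)] If $M'/s=M/s$ and $M'\del t=M\del t$, then $M'$ and $M$ have the same states, switches and clashes. Their rank functions differ exactly on the sets $X+t$ for which $X$ is a state that is balanced in just one of them.
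\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ and $X+x$ be states. If $t\in\cl(X+x)-\cl(X)$, then $s\in\cl(X+t)\subseteq\cl(X+x)$, which is false. This proves (i). If balanced states $X+x$ and $X+y$ clash, then $t\notin\cl(X)$, so $\cl(X+x)=\cl(X+t)=\cl(X+y)$. Hence $X+x+y$ is a state, and this contradiction proves (ii).

For $X\subseteq E_0$, the ranks of $X$, $X+s$ and $X+s+t$ are determined by $M/s$ and $M\del t$. They determine whether $X$ is low, high or a state, and in the first two cases they determine $r(X+t)$. This proves (iii).
\end{proof}

The next lemma is a local form of Crapo's description of single-element extensions \cite{Crapo}.

\begin{lemma}\label{switching}
Let $\cK$ be a set of switches with no clashes among them. Then there is a matroid $M'$ with $M'/s=M/s$ and $M'\del t=M\del t$ whose balanced switches are the members of $\cK$.
\end{lemma}

\begin{proof}
Let $\cF$ consist of the high sets and the states in members of $\cK$. For $X\subseteq E-t$, let $r'(X)=r(X)$, and let $r'(X+t)$ be $r(X)$ if $X\in\cF$ and $r(X)+1$ otherwise. Then $r'$ has increments in $\{0,1\}$ and is submodular, provided that
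\begin{itemize}
\item[(a)] $X\in\cF$ implies $X+x\in\cF$;
\item[(b)] $X+x\in\cF$ and $x\in\cl(X)$ imply $X\in\cF$; and
\item[(c)] $X+x,X+y\in\cF$ and $r(X+x+y)=r(X)+2$ imply $X\in\cF$.
\end{itemize}
Conditions (a) and (b) are immediate from the definitions. Suppose that (c) fails. As $\cl(X+x)\cap\cl(X+y)=\cl(X)$, the sets $X+x$ and $X+y$ are not both high. Say that $X+x$ is a state. Since $X\notin\cF$, the set $X$ is low, and $r(X+s+t)=r(X)+2$. So $X+y$ is not high, and is therefore a state. Now $x,y\in\cl(X+s+t)$, so $\cl(X+x+y)=\cl(X+s+t)$. Thus $X+x$ and $X+y$ clash, a contradiction.
\end{proof}

A switch is \emph{loose} if it clashes with no balanced switch, and a state is \emph{loose} if its switch is. Balanced switches are loose. By Lemma~\ref{basic}, a matroid $M'$ with $M'/s=M/s$ and $M'\del t=M\del t$ equals $M$ as soon as $r_{M'}(X+t)=r_M(X+t)$ for one state $X$ from each loose switch of $M$.

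Let $N$ be a minor of $M$ obtained by contracting a subset $C$ of $E_0$ and deleting another. Then $X$ is a state of $N$ if and only if $X\cup C$ is a state of $M$, and this correspondence respects balance, paths and clashes. So each switch of $N$ lies within a switch of $M$, and it is loose if that switch of $M$ is loose. We say that $N$ \emph{meets} the switches of $M$ that arise in this way.

\begin{lemma}\label{few}
Let $\cA$ be a certificate for an $n$-element member $M$ of a class of $\bF$-representable matroids. Then, for any $s$ and $t$, there are at most $|\cA|+qn^2\log_2q$ loose switches.
\end{lemma}

\begin{proof}
Regard the elements of $M$ as vectors over $\bF$. For each state $X$ there is a unique $a\in\bF$ such that $t-as$ is in the span of $X$. This \emph{value} is constant on switches, and is zero exactly on the balanced ones. Clashing states have different values, by the proof of Lemma~\ref{basic}(ii) with $t-as$ in place of $t$.

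If the bound fails, then there are more than $n^2\log_2q$ loose switches that have a common value and contain no state $X$ with $X+t\in\cA$. By Lemma~\ref{switching} we may reverse the balance of any subset of them. As in Lemma~\ref{toggles}, this gives too many $\bF$-representable matroids.
\end{proof}

Given an ordering $e_1,\ldots,e_n$ of $E$ and $i\leq j$, let
\[M_{ij}=M/\{e_1,\ldots,e_{i-1}\}\del\{e_{j+1},\ldots,e_n\}.\]
When $i<j$ we take $s=e_i$ and $t=e_j$ in $M_{ij}$, so that $M_{ij}/s=M_{i+1,j}$ and $M_{ij}\del t=M_{i,j-1}$.

\begin{lemma}\label{learn}
Let $\cM$ be a minor-closed class and let $c\geq1$. Suppose that each member with at most $n$ elements has at most $c$ loose switches for each choice of $s$ and $t$. Then, given any $n$-element matroid $M$, we can either determine $M$ or conclude that $M\notin\cM$ with $O(n^2c^2)$ rank evaluations.
\end{lemma}

\begin{proof}
We determine the matroids $M_{ij}$ in order of increasing $j-i$. The case $i=j$ is trivial. When we reach $N=M_{ij}$, we know its switches and clashes, and we must find the balanced switches. One switch can be tested with $O(1)$ evaluations. Call a switch \emph{settled} if it has been tested or if it clashes with a switch that has been tested and found to be balanced.

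If at most $2c$ switches are unsettled, then we test them all and we know $N$. Otherwise, there is a minor $N'$ of $N$ that meets more than $c$ and at most $2c$ unsettled switches. To see this, remove the elements other than $s$ and $t$ one at a time. At each step deletion or contraction retains at least half of the unsettled switches that are met, and the final minor meets at most one.

Test the unsettled switches that $N'$ meets. Suppose that none is balanced. Then every balanced switch that $N'$ meets was settled earlier, and hence was tested earlier. So none of these clashes with a switch that has just been tested. Thus $N'$ has more than $c$ loose switches, and $M\notin\cM$. In the remaining case we have found a new balanced switch, and we repeat the procedure. If we find $c+1$ balanced switches, then again $M\notin\cM$. So each pair $(i,j)$ costs $O(c^2)$ evaluations.
\end{proof}

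\section{Necklaces}

We next show that necklaces have exponentially many toggles.

\begin{lemma}\label{many}
For each $\ell$ there is an integer $h$ such that every necklace of width $\ell$ and length $m$ has at least $2^{m-h}/(m+1)$ toggles.
\end{lemma}

\begin{proof}
In \eqref{neck}, call the first row $s$ and the first column $t$, and let $X_i$ and $Y_i$ be the $i$th blocks of rows and columns. Let $P=D-U$, $Q=D-L$ and $G=P^{-1}Q$. These matrices are monomial. Let $h=q\,|GL_\ell(\bF)|$. Then $I+G+\cdots+G^{j-1}=0$ whenever $h$ divides $j$.

Up to signs, the vectors of the represented matroid are the solutions of
\[\sigma=a\tau+d\sum_j\eta_j,\qquad
\xi_i=c\tau+L\sum_{j<i}\eta_j+D\eta_i+U\sum_{j>i}\eta_j,\]
where $\sigma$, $\tau$, $\xi_i$ and $\eta_i$ are the coordinates on $s$, $t$, $X_i$ and $Y_i$. For $0\leq i\leq m$, put $\alpha_i=\eta_1+\cdots+\eta_i$ and $p_i=c\tau+L\alpha_i+U(\alpha_m-\alpha_i)$. Then
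\begin{equation}\label{xi}
\xi_i=p_{i-1}+P\eta_i=p_i+Q\eta_i.
\end{equation}

Let $J\subseteq\{1,\ldots,m\}$ have size divisible by $h$. There are at least $2^{m-h}$ such sets. Let $B_J$ consist of $s$, the sets $Y_i$ with $i\in J$, and the sets $X_i$ with $i\notin J$. Put $\zeta_i=P^{-1}\xi_i$ for $i\in J$ and $\zeta_i=\eta_i$ for $i\notin J$. Up to order and scaling, $\tau$ and the entries of the $\zeta_i$ are the coordinates outside $B_J$.

For $i\notin J$ we have $\alpha_i=\alpha_{i-1}+\zeta_i$. For $i\in J$, equation \eqref{xi} and the identity $p_{i-1}=p_0+(P-Q)\alpha_{i-1}$ give $\alpha_i=G\alpha_{i-1}-P^{-1}p_0+\zeta_i$. On solving this recurrence the terms in $p_0$ cancel, by the choice of $h$. Hence
\begin{equation}\label{alpha}
\alpha_m=\sum_{i=1}^mG^{n_i}\zeta_i,\qquad\text{where }n_i=|\{j\in J:j>i\}|.
\end{equation}
If all coordinates outside $B_J$ vanish, then $\alpha_m=0$ and $p_0=0$, and the recurrence shows that the solution is zero. So $B_J$ is a basis. Equation \eqref{xi} also gives the following.
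\begin{itemize}
\item[$(*)$] If $\zeta_i=0$ and one of $p_{i-1}$ and $p_i$ has no zero entries, then neither has the other, and all coordinates in $B_J\cap(X_i\cup Y_i)$ are non-zero.
\end{itemize}

We now compute the fundamental circuits with respect to $B_J$. For $t$ we set $\tau=1$ and all $\zeta_i=0$. Then $\alpha_m=0$, $p_0=c$ and $\sigma=a$. By $(*)$, the circuit contains $B_J-s$, and it contains $s$ if and only if $a\neq0$. For $e\in(X_i\cup Y_i)-B_J$, equation \eqref{alpha} shows that $\alpha_m$ has exactly one non-zero entry. So $\sigma=d\alpha_m\neq0$, and the circuit of $e$ contains $s$. It follows that, if $a=0$, then $B_J-s+t$ is a circuit-hyperplane, and we are done.

Assume instead that \eqref{neck} has no zero entries, and consider the circuit of $e$ again. The vectors $p_0=U\alpha_m$ and $p_m=L\alpha_m$ have no zero entries. By $(*)$, the same holds for $p_{i-1}$ and $p_i$, and the circuit contains $B_J-(X_i\cup Y_i)$.

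Suppose that $\ell>1$. If $i\notin J$, then $P\eta_i$ and $Q\eta_i$ have disjoint supports, so $\xi_i$ has no zero entries, by \eqref{xi}. If $i\in J$, then $P^{-1}\xi_i$ and $Q^{-1}\xi_i$ have disjoint supports, so
\[\eta_i=P^{-1}\xi_i-P^{-1}p_{i-1}=Q^{-1}\xi_i-Q^{-1}p_i\]
has no zero entries. Thus $B_J$ is a free basis.

Finally suppose that $\ell=1$. In the standard matrix for $B_J$, the only entries that can vanish are those between the two elements of some $X_i\cup Y_i$. If none vanishes, then $B_J$ is a free basis. If the $i$th vanishes, then $B_{J\sd\{i\}}$ is a circuit-hyperplane. Each toggle arises in these ways from at most $m+1$ sets $J$.
\end{proof}

\section{Finding a necklace}

Let $M$ be a represented matroid and let $R\subseteq E$. Subsets $S$ and $S'$ of $R$ are \emph{equivalent on $R$} if
\[M/S\del(R-S)=M/S'\del(R-S')\]
as represented matroids. Such a minor is a subspace that lies between $M\del R$ and $M/R$, and the dimensions of these two differ by $\lambda(R)$. So there are at most $q^{\lambda(R)^2}$ equivalence classes. Equivalence persists when elements outside $R$ are removed. If $R\subseteq E_0$ and $X$ is a state, then replacing $X\cap R$ by an equivalent set gives another state. The new state need not lie in the same switch, and it is this phenomenon that produces necklaces.

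A \emph{$(k,w)$-system} in $M$ consists of a choice of $s$ and $t$, a loose state $X$, pairwise disjoint sets $R_1,\ldots,R_k\subseteq E_0$, called \emph{regions}, and sets $Q_i\subseteq R_i$ such that, for each $i$,
\begin{enumerate}
\item $\lambda(R_i)\leq w$;
\item $Q_i$ is equivalent to $X\cap R_i$ on $R_i$; and
\item the states $X$ and $(X-R_i)\cup Q_i$ lie in different switches.
\end{enumerate}

A system can be \emph{shrunk} as follows. Select some of its regions, and let $X'$ be joined to $X$ by a path of states that agree with $X$ on the selected regions. Outside these regions, contract the elements of $X'$ and delete the other elements of $E_0$. The selected regions then form a system in the resulting minor. Indeed, for each selected region $R_i$, replacing $X\cap R_i$ by $Q_i$ all along the path gives a path of states. So $X'$ and $(X'-R_i)\cup Q_i$ lie in different switches, and all of the required properties pass to the minor.

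\begin{lemma}\label{key}
For all $w\geq0$ and $m\geq2$ there is an integer $k$ such that every represented matroid with a $(k,w)$-system has a minor that is a necklace of length $m$ and width at most $w+1$.
\end{lemma}

\begin{proof}
We use induction on $w$. We pass to a subcollection of the regions a fixed number of times, by Ramsey's theorem or the pigeonhole principle, with a number of colours that depends only on $q$ and $w$. We take $k$ large enough for these steps.

\medskip
\noindent\emph{Step 1: choosing a matrix.}
Take a basis of $X$, add $s$, and extend to a basis $X_0+s$ of $M$. This basis avoids $t$. Let $A$ be its standard matrix. Call a row $x\in X_0$ \emph{slack} if $A[x,t]=0$, and call a column $y\in E_0-X_0$ \emph{slack} if $A[s,y]=0$. If $S$ is any set of slack elements, then $X_0\sd S$ is a state: it lies in $\cl(X_0)$, and together with $s$ it spans $t$. The elements of $X\sd X_0$ are slack. So $X_0$ lies in the switch of $X$. Moreover, we can \emph{discard} any regions, by shrinking with $X'=X_0$ outside the others. This replaces $A$ by a submatrix.

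In each region choose \emph{reference rows} whose restrictions to the columns outside the region form a basis for the span of all such restrictions. Choose \emph{reference columns} in the same way. There are at most $w$ of each. Give each row $x$ of the region its row vector of coefficients $\rho(x)$, and give each column $y$ its column vector of coefficients $\gamma(y)$. We call these vectors \emph{letters}.

By Ramsey's theorem, after discarding regions, we may assume that the regions cover $E_0$, that they have the same numbers of reference rows and of reference columns, and that there are matrices $U_0$, $L_0$, $c_0$ and $d_0$ such that, for all rows $x\in R_i$ and columns $y\in R_j$,
\begin{equation}\label{letters}
\begin{aligned}
A[x,y]&=\rho(x)U_0\gamma(y)\ \text{ if }i<j,&\qquad A[x,t]&=\rho(x)c_0,\\
A[x,y]&=\rho(x)L_0\gamma(y)\ \text{ if }i>j,& A[s,y]&=d_0\gamma(y).
\end{aligned}
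\end{equation}

A row $x$ is \emph{local} if $\rho(x)U_0$, $\rho(x)L_0$ and $\rho(x)c_0$ all vanish. A column $y$ is \emph{local} if $U_0\gamma(y)$, $L_0\gamma(y)$ and $d_0\gamma(y)$ all vanish. A local row or column is zero outside its own region. Call the regions other than the first and last \emph{inner}. A slack non-local element of an inner region has a non-zero entry against a reference row or column of the first or last region.

Suppose that we pivot on an entry $A[x,y]$, where $x,y\in R_i$ and $y$ is local. Outside $R_i$, the new column $x$ is zero, the other columns of $R_i$ are unchanged, and the rows of $R_i$ are replaced by linear combinations of the old rows. No entry whose row and column both lie outside $R_i$ changes. So \eqref{letters} continues to hold, with new letters in $R_i$ and the old letters elsewhere. The same is true if $x$ is local. Thus such pivots can be made in different regions independently. From now on, ``slack'' refers to the current matrix.

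\medskip
\noindent\emph{Step 2: working within a region.}
Fix an inner region $R=R_i$. We modify two sets $P,Q\subseteq R$, where $P$ is always the part of the current basis in $R$. Initially $P=X_0\cap R$ and $Q=Q_i$. If at any time $R$ contains a slack non-local element, then we stop and say that $R$ has \emph{type~1}.

Assume that we do not stop at once. If $S\subseteq R$ consists of local elements, then $P\sd S$ is equivalent to $P$, since $S$ becomes a separator when the rows and columns of $R-S$ are removed. Hence $X\cap R$ is joined to $P$ by a path of equivalent sets. While $P\sd Q$ contains a slack element, we make one of the following moves.
\begin{itemize}
\item Suppose that $y\in Q-P$ is slack, and hence local. Its fundamental circuit lies in $P+y$. If this circuit is contained in $Q$, replace $Q$ by $Q-y$. Otherwise, choose $x\in P-Q$ in the circuit and pivot on $A[x,y]$, so that $P$ moves through $P+y$ to $P+y-x$.
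\item Suppose that $x\in P-Q$ is slack, and hence local. Its fundamental cocircuit lies in $(R-P)+x$. If this cocircuit avoids $Q$, replace $Q$ by $Q+x$. Otherwise, choose $y\in Q-P$ in the cocircuit and pivot on $A[x,y]$, so that $P$ moves through $P-x$ to $P-x+y$.
\end{itemize}
Each change of a single element here exchanges deletion and contraction of a loop or a coloop. So $P$ and $Q$ move along paths of equivalent sets. Each move lowers $|P\sd Q|$, so the process ends. If $R$ does not have type~1, we say that it has \emph{type~2}. In that case $P\sd Q$ finally contains no slack element. Moreover $P\neq Q$, since otherwise $X$ and $(X-R_i)\cup Q_i$ would be joined by a path of states. We write $P_i$ and $Q_i'$ for the final values of $P$ and $Q$.

\medskip
\noindent\emph{Step 3: many regions of type~1.}
This case cannot occur when $w=0$, since then all elements are local. Discard the inner regions of type~2, and group the remaining inner regions into consecutive pairs $(R_i,R_j)$, discarding one more if necessary. For each pair let $e_j\in R_j$ be a slack non-local element, as found in Step~2.

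We shrink the system, selecting the first region $R_i$ of each pair. Let $X'$ agree with $X$ on these regions, with $P_j\sd\{e_j\}$ on the second region $R_j$ of each pair, and with $X_0$ elsewhere. A suitable path from $X$ to $X'$ is obtained in three stages. First change slack elements to reach $X_0$ outside the selected regions. Then follow the paths of Step~2 in the regions $R_j$. Finally change the elements $e_j$. The last stage passes through states because, for the new basis, both the elements $e_j$ and the elements of $X\sd X_0$ in selected regions are slack.

We claim that $\lambda(R_i)\leq w-1$ in the resulting minor. Consider the matrix in which only the pivots in $R_j$ have been made, and remove the rows and columns of $R_j-e_j$. Say that $e_j$ is a column. It is not a loop, as the first and last regions are still present. Since $R_i$ and $R_j$ are consecutive, \eqref{letters} shows that, outside $R_i$, this column equals the combination of the reference columns of $R_i$ with coefficients $\gamma(e_j)$. So $e_j\in\cl(R_i)$, and contracting $e_j$ lowers $\lambda(R_i)$. Dually, if $e_j$ is a row, then deleting it lowers $\lambda(R_i)$. The shrunk matroid is a minor of the one just obtained, so the claim holds. The lemma now follows by induction.

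\medskip
\noindent\emph{Step 4: many regions of type~2.}
Make the pivots of Step~2 in all regions of type~2. The new basis is $X_1+s$, where $X_1$ is in the switch of $X$ and is therefore loose. Put $T_i=P_i\sd Q_i'$. Choose many of the sets $T_i$ that have the same set of row letters and the same set of column letters, and renumber them consecutively. Let $N$ be the minor given by the submatrix on these sets together with $s$ and $t$. We continue to call this submatrix $A$. It has no slack elements, and in $N$ the set of rows of $T_i$ is equivalent on $T_i$ to the set of columns of $T_i$.

Fix a set $T_i$ that is neither the first nor the last. We define a digraph on $T_i$, modelled on the exchange digraph of matroid intersection. For a row $x$ and a column $y$ in $T_i$, there is an arc
\[x\to y\ \text{ if }A[x,y]\neq\rho(x)L_0\gamma(y),\qquad
y\to x\ \text{ if }A[x,y]\neq\rho(x)U_0\gamma(y).\]

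We show that every vertex has an entering arc. Let $Z=T_1\cup\cdots\cup T_{i-1}$, and obtain $N'$ from $N$ by removing the rows and columns of $T_i$ from $A$. Every letter of $T_i$ also occurs in $T_{i+1}$, so $\lambda_{N'}(Z)=\lambda_N(Z)$. By the equivalence above, $N'$ is also obtained by \emph{deleting} the elements that index rows of $T_i$ and \emph{contracting} those that index columns.

Suppose that no arc enters a column $y\in T_i$. Then, outside $Z$, this column equals a column of $T_{i-1}$ with the same letter. So $y\in\cl_N(Z)$. As $A[s,y]\neq0$, the element $y$ is not a loop, and contracting it lowers $\lambda(Z)$. This is a contradiction. Dually, if no arc enters a row $x\in T_i$, then $x$ is a non-coloop in $\cl_N^*(Z)$, and deleting it gives the same contradiction.

Since $T_i$ is non-empty, the digraph has a directed cycle. Let
\[x_1\to y_1\to x_2\to\cdots\to x_\ell\to y_\ell\to x_1\]
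be a shortest one. There are no other arcs among its vertices. Let $D$, $U$ and $L$ be the $\ell\times\ell$ matrices whose $(u,v)$-entries are $A[x_u,y_v]$, $\rho(x_u)U_0\gamma(y_v)$ and $\rho(x_u)L_0\gamma(y_v)$. Then $D-L$ is non-zero exactly in the positions $(u,u)$, and $D-U$ is non-zero exactly in the positions $(u+1,u)$, with indices modulo $\ell$. If $\ell>1$, then removing the last row and column of $U-L$ leaves a triangular matrix with non-zero diagonal. Since $U-L$ has rank at most $w$, we have $\ell\leq w+1$.

Choose $m$ of the sets $T_i$ whose cycles have the same length, the same sequence of letters and the same matrix $D$. The submatrix on these cycles, together with $s$ and $t$, has the form \eqref{neck} and satisfies the first two conditions for a necklace. If $a=A[s,t]$ is zero, then we are done.

Suppose that $a\neq0$. Let $W+s$ be the set of rows of $A$, so that $W$ is a loose state of $N$. Let $x\in W$, and let $y\neq t$ be a column. As $x$ and $y$ are not slack, neither $W-x$ nor $W+y$ is a state. If $aA[x,y]=A[x,t]A[s,y]$, then in $N/(W-x)$ the element $y$ is parallel to $t$ and not to $s$. So $W-x+y$ is a balanced state that clashes with $W$, which is impossible. Hence $aA[x,y]\neq A[x,t]A[s,y]$ for all such $x$ and $y$. Pivoting on $a$ therefore gives a matrix with no zero entries. This pivot preserves the form \eqref{neck} and the differences $D-U$ and $D-L$, so we have the required necklace.
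\end{proof}

We now bring in branch-width. A \emph{$w$-tree} for a matroid $N$ is a rooted binary tree whose leaves are the elements of $N$, such that $\lambda_N(E_v)\leq w$ for every node $v$. Here $E_v$ is the set of leaves below $v$. We order the children of each node and number the leaves $e_1,\ldots,e_n$ from left to right. A set $S$ \emph{precedes} a different set $S'$ if the last element of $S\sd S'$ is in $S'$.

Let $N$ be represented, and consider the minor $N_{ij}$, where $i<j$. Thus $E_0=\{e_{i+1},\ldots,e_{j-1}\}$. A \emph{piece} is a set of the form $E_0\cap E_u$ or $E_0\cap(E_u-E_v)$, where $v$ is below $u$. Each piece $R$ has $\lambda(R)\leq2w+2$ in $N_{ij}$. A piece $R$ is \emph{bad} for a set $X\subseteq E_0$ if $X\cap R$ is preceded by a set that is equivalent to it on $R$ in $N_{ij}$. We say that $X$ is \emph{$k$-plain} if there are no $k$ pairwise disjoint pieces that are bad for $X$.

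\begin{lemma}\label{plain}
Let $\cM$ be a minor-closed class satisfying condition (iv) of Theorem~\ref{main}. For each $w$ there are an integer $k$ and a polynomial $f$ with the following property. If $N$ is a represented member of $\cM$ with $n$ elements and a $w$-tree, then each $N_{ij}$ has at most $f(n)$ sets that are $k$-plain, and each of its loose switches contains one of them.
\end{lemma}

\begin{proof}
By Lemma~\ref{key}, there is an integer $k$ such that no represented member of $\cM$ has a $(k,2w+2)$-system. Let $X$ be the earliest state of a loose switch of $N_{ij}$. Each bad piece gives a state that precedes $X$, and hence lies in another switch. So $k$ disjoint bad pieces would form a $(k,2w+2)$-system. Thus $X$ is $k$-plain.

It remains to count the $k$-plain sets $X$. Given $X$, we mark nodes of the tree, working upwards from the leaves. For a node $u$, let $R(u)$ be the set of elements of $E_0\cap E_u$ that lie in no $E_v$ with $v$ a marked proper descendant of $u$. We mark $u$ if the subtrees of both its children contain marked nodes. If they do not, then $u$ has at most one maximal marked proper descendant, so $R(u)$ is a piece. In this case we mark $u$ if $R(u)$ is bad.

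The sets $R(u)$ for marked nodes $u$ are pairwise disjoint. So fewer than $k$ nodes are marked for the second reason, and hence fewer than $k$ for the first. Consider the sets $R(u)$ for which $u$ is unmarked and is either the root or a child of a marked node. There are at most $4k$ of these, they are pieces that are not bad, and they cover $E_0$ apart from fewer than $k$ marked leaves. On a piece that is not bad, $X$ is determined by its equivalence class. There are at most $4n^2$ pieces, each with at most $q^{(2w+2)^2}$ classes. So the number of possibilities for $X$ is bounded by a polynomial in $n$.
\end{proof}

\section{Proof of the main theorems}

We first turn Lemma~\ref{plain} into an algorithm. It learns a tree automaton for the input by the method of Angluin \cite{Angluin}, and uses the plain sets to test each hypothesis. For the description of matroids by tree automata we follow Hlin\v{e}n\'y \cite{Hlineny}; see also Funk, Mayhew and Newman \cite{FMN}.

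By the theorem of Doner \cite{Doner} and Thatcher and Wright \cite{TW}, a fixed monadic second-order (MSO) sentence can be evaluated in linear time on ordered binary trees whose nodes are labelled from a fixed finite alphabet. By fixing the free variables one node at a time, we can therefore find a satisfying assignment for a fixed MSO formula in polynomial time. In the same way we can list all satisfying assignments in polynomial time per assignment.

\begin{lemma}\label{algorithm}
Let $\cM$ be a minor-closed class of $\bF$-representable matroids of branch-width at most $b$ that satisfies condition (iv) of Theorem~\ref{main}. Then membership in $\cM$ can be decided in polynomial time from a rank oracle.
\end{lemma}

\begin{proof}
Let $M$ be the input, with ground set $E$ of size $n\geq2$. By Theorem~\ref{known}(iv), we can either reject $M$ or find a $3b$-tree for it. We fix this tree. Put $w=q^{9b^2}+1$.

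Say that a set $T\subseteq E-E_v$ \emph{distinguishes} $S,S'\subseteq E_v$ if exactly one of $S\cup T$ and $S'\cup T$ is independent in $M$. Two dependent sets cannot be distinguished. If $M$ is represented, then neither can two independent sets that are equivalent on $E_v$. So if we ever find more than $w$ subsets of $E_v$ that are pairwise distinguished, we reject $M$.

\medskip
\noindent\emph{The hypothesis.}
For a leaf $e$, let $\cS_e=\{\emptyset,\{e\}\}$. For each other node $v$ we maintain a list $\cT_v$ of subsets of $E-E_v$, initially $\{\emptyset\}$, and a list $\cS_v$ of subsets of $E_v$, initially empty. The members of $\cS_v$ are pairwise distinguished by members of $\cT_v$.

Working upwards, consider each node $v$, with children $v_1$ and $v_2$, and each union $S_1\cup S_2$ with $S_1\in\cS_{v_1}$ and $S_2\in\cS_{v_2}$. If $\cT_v$ distinguishes this union from every member of $\cS_v$, add it to $\cS_v$. Let $\delta_v(S_1,S_2)$ be the unique member of $\cS_v$ that $\cT_v$ does not distinguish from the union.

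Given $Z\subseteq E$, process the internal nodes in upward order, at each node $v$ replacing the current part $S_1\cup S_2$ in $E_v$ by $\delta_v(S_1,S_2)$. Let $\cI$ be the collection of sets $Z$ for which the final set is independent in $M$. We label each node with its table $\delta_v$, with list members replaced by their positions, and we record at the root which members of its list are independent. The labels come from a fixed finite alphabet, and membership in $\cI$ is expressed by a fixed MSO formula.

A \emph{counterexample} is a set $Z$ that is independent in $M$ but not in $\cI$, or is in $\cI$ but dependent in $M$. For such a set, one of the replacements above changes independence in $M$. Suppose that this happens at $v$, and add the current part outside $E_v$ to $\cT_v$. Then $S_1\cup S_2$ is distinguished from every member of $\cS_v$, so $\cS_v$ grows when the hypothesis is rebuilt. Hence we process at most $wn$ counterexamples. It now suffices to show that, in polynomial time, we can either find a counterexample or decide whether $M\in\cM$.

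\medskip
\noindent\emph{Testing that the hypothesis belongs to $\cM$.}
The collection $\cI$ defines a matroid if and only if it contains $\emptyset$, it is closed under subsets, and each non-maximal member $I$ can be enlarged by an element of each maximal member $J$. These are MSO conditions. If one fails, we can find at most two sets that witness the failure. As $M$ is a matroid, there is a counterexample among these sets and their single-element extensions. So assume that $\cI$ defines a matroid $N$.

Our tree is a $w$-tree for $N$. To see this, let $I$ and $J$ be bases of $E_v$ and $E-E_v$ in $N$. As $S$ ranges over the subsets of $I$, the nullity of $S\cup J$ takes every value from $0$ to $\lambda_N(E_v)$. This nullity is determined by which subsets $T$ of $J$ have $S\cup T\in\cI$, and hence by the member of $\cS_v$ to which $S$ is reduced. So $\lambda_N(E_v)<w$, and $N$ has branch-width at most $w$.

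An excluded minor for $\cM$ is either $\bF$-representable or an excluded minor for $\bF$-representability. By Theorem~\ref{known}(ii) and (iii), only finitely many have branch-width at most $w$. So, by an MSO test, we can either confirm that $N\in\cM$, or find an independent set $C$ of $N$ and a set $K\subseteq E-C$ of bounded size such that $(N/C)|K\notin\cM$. In the second case we query the sets $C\cup S$ with $S\subseteq K$. Either one is a counterexample, or $M$ has the same minor and we reject. So assume that $N\in\cM$.

\medskip
\noindent\emph{Representing the hypothesis.}
A \emph{linear labelling} assigns a subspace of $\bF\times\bF^w$ to each leaf and a subspace of $(\bF^w)^3$ to each other node. It defines a subspace of $\bF^E$, consisting of those $z$ for which there are vectors $a_v\in\bF^w$ with $(z_e,a_e)$ in the label of each leaf $e$ and $(a_{v_1},a_{v_2},a_v)$ in the label of each other node $v$.

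Every representation $\cZ$ of $N$ arises in this way. Indeed, the projection of $\cZ$ to $E_v$, taken modulo the vectors of $\cZ$ supported in $E_v$, has dimension $\lambda_N(E_v)\leq w$. Embed this quotient in $\bF^w$, let $a_v$ be the image of $z\in\cZ$, and let the labels consist of the tuples that occur. Conversely, if $z$ and the $a_v$ satisfy these labels, then induction up the tree shows that the restriction of $z$ to $E_v$ lies in the projection of $\cZ$ and has image $a_v$. At the root this gives $z\in\cZ$.

Linear labellings and vectors in $\bF^E$ are labellings by finite alphabets, so we may quantify over them in MSO. Thus we can find, in polynomial time, a linear labelling whose matroid has $\cI$ as its collection of independent sets. We use it to regard $N$ as a represented matroid.

\medskip
\noindent\emph{Testing that the hypothesis is correct.}
Take $k$ from Lemma~\ref{plain}. With $e_i$ and $e_j$ marked in the labelled tree, pieces, precedence and equivalence in $N_{ij}$ are MSO-definable, and hence so is being $k$-plain. By Lemma~\ref{plain}, we can list the $k$-plain sets of every $N_{ij}$ in polynomial time.

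Check that $M_{ii}=N_{ii}$ for each $i$. For each $i<j$ and each $k$-plain set $X$ of $N_{ij}$, check that $X+e_j$ has the same rank in $M_{ij}$ and $N_{ij}$. A failed check gives a set $Z$ with $r_M(Z)\neq r_N(Z)$. A basis of $Z$ in the matroid in which it has the larger rank is then a counterexample.

Suppose that every check succeeds. We show that $M_{ij}=N_{ij}$ by induction on $j-i$. The two matroids agree after contracting $e_i$ and after deleting $e_j$. By Lemma~\ref{plain}, they also agree on the balance of every loose switch of $N_{ij}$. Every other switch clashes with one that is balanced in both matroids, and so is unbalanced in both. Hence $M_{ij}=N_{ij}$, by Lemma~\ref{basic}. In particular $M=N$, and we accept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The sets queried by an algorithm on a member of $\cM$ form a certificate. So (i) implies (ii), and by Lemma~\ref{toggles} it also implies (iii). Suppose that (iv) fails for some width $\ell$. A necklace of this width and length $m$ has $n=2\ell m+2$ elements. By Lemma~\ref{many}, the class $\cM$ then has arbitrarily large members with $2^{\Omega(n)}$ toggles. So (iii) fails, and by Lemma~\ref{toggles} so does (ii). Finally, (iv) implies (i) by Theorem~\ref{known}(i) and Lemma~\ref{algorithm}.
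\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
By Lemma~\ref{few}, each member of $\cM$ with at most $n$ elements has $O(c+n^2)$ loose switches for each choice of $s$ and $t$. By Lemma~\ref{learn}, after $O(n^2(c+n^2)^2)$ rank evaluations we have either rejected the input or determined it completely.
\end{proof}

\end{document}
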